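\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\Kbar}{\bar K}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}\newcommand{\cC}{\mathcal C}
\newcommand{\gm}{\mathfrak m}\newcommand{\gq}{\mathfrak q}
\newcommand{\hh}{\hat h}\newcommand{\geo}{\mathrm{geo}}
\newcommand{\Avg}{\operatorname*{Avg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spe}{\operatorname{sp}}

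\begin{document}

\title[Lehmer Bounds over Arithmetic Function Fields]
{Lehmer-Type Height Lower Bounds for Abelian Varieties over Arithmetic Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a finitely generated extension $K$ of $\QQ$, and let $\hh$ be Moriwaki's canonical height. If one specialization of $A$ has complex multiplication, we prove that
\[
\hh(P)\ge C D^{-1/g}(\log 2D)^{-\kappa},\qquad D=[K(P):K],
\]
for every point $P$ with Zariski dense multiples. The exponent $1/g$ is best possible. We also prove that $\hh(P)\ge C_\epsilon D^{-1-\epsilon}$ for all non-torsion points on every non-isotrivial abelian surface over $\QQ(t)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lehmer's problem asks how fast a non-zero height can decay as the degree $D$ of a point grows. On an abelian variety of dimension $g$, David and Hindry \cite{DH} predict the rate $D^{-1/g}$. They proved this up to a power of $\log D$ when the variety has complex multiplication (CM). For abelian surfaces over function fields, Looper and Silverman \cite{LS} obtained the rate $D^{-2}$, assuming restrictions on the bad reduction and an unproved inequality for local heights.

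In this paper the ground field is finitely generated over $\QQ$. We prove three things: (1) the David--Hindry bound, up to logarithms, for every abelian variety that has a single CM specialization; (2) a theorem that carries Lehmer bounds from the special fibers of a family to its generic fiber; (3) the rate $D^{-1-\epsilon}$ for all non-isotrivial abelian surfaces over formally real function fields of transcendence degree one.

We first fix some terminology. A point is \emph{non-degenerate} if its multiples are Zariski dense. A \emph{specialization} of $A/K$ is a closed fiber of an abelian scheme over a smooth $\QQ$-variety whose generic fiber is the base change of $A$ to a finite extension of $K$. For a $K$-irreducible subvariety $V\subsetneq A$ and a point $P\in A(\Kbar)$, put
\[
\delta(V)=(\deg_L V)^{1/\operatorname{codim}V},\qquad
\omega(P)=\min_{V\ni P}\delta(V).
\]
The number $\omega(P)$ is the \emph{obstruction index}. Taking for $V$ the Galois orbit of $P$ gives $\omega(P)\le D^{1/g}$.

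\begin{theorem}[Theorems \ref{thm:cm} and \ref{thm:transfer}, Corollary \ref{cor:surf}]\label{thm:main}
We use the following notation.
\begin{itemize}
\item[$K$] a finitely generated field of transcendence degree $d$ over $\QQ$.
\item[$A$] an abelian variety over $K$ of dimension $g\ge1$.
\item[$L$] a symmetric ample line bundle on $A$.
\item[$\hh$] Moriwaki's canonical height for $L$ and a big polarization of $K$.
\item[$D$] the degree $[K(P):K]$ of a point $P\in A(\Kbar)$.
\end{itemize}
\begin{itemize}
\item[\upshape(a)] Suppose that some specialization of $A$ has CM. Then there are $C,\kappa>0$ such that every non-degenerate $P$ satisfies
\[
\hh(P)\ge\frac{C}{\omega(P)(\log2D)^{\kappa}}\ge\frac{C}{D^{1/g}(\log 2D)^\kappa}.
\]
\item[\upshape(b)] Let $d=1$ and $\theta>1$. Suppose that infinitely many closed fibers $A_b$ satisfy a bound $\hh(x)\ge C_b[\QQ(b,x):\QQ(b)]^{-\theta}$, with $C_b>0$, for their non-torsion points. Then there is $C>0$ such that $\hh(P)\ge CD^{-\theta}$ for every non-torsion $P$.
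\item[\upshape(c)] Let $K$ be formally real with $d=1$, for example $K=\QQ(t)$, and let $A$ be a non-isotrivial abelian surface. For every $\epsilon>0$ there is $C_\epsilon>0$ such that $\hh(P)\ge C_\epsilon D^{-1-\epsilon}$ for every non-torsion $P$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) assumes nothing about the endomorphisms, monodromy or bad reduction of $A$. It covers all powers of an elliptic curve with transcendental $j$-invariant. It covers the generic abelian variety of any Shimura variety of Hodge type, and the Jacobian of the generic curve of genus $g$. It also covers the Jacobian of any curve $y^2=x^{2g+1}+1+t\,q(t,x)$ with $q\in\QQ[t,x]$ and $\deg_xq\le 2g$.
\end{remark}

\begin{remark}
Our results fall short of the conjecture considered in \cite{LS}. That paper uses the geometric height $\hh_\geo$, which ignores the places of the constant field. Moriwaki's height includes these places, and $\hh_\geo\le C\hh$. So Theorem \ref{thm:main} does not imply the corresponding bounds for $\hh_\geo$. For that height we obtain the optimal exponent only for points with many torsion specializations (Proposition \ref{prop:tors}). Also, for simple surfaces the expected exponent in (c) is $1/2$, which we reach only when (a) applies.
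\end{remark}

\begin{remark}
In both (a) and (b), we show that a hypersurface through a small point can be replaced by one of nearly the same degree through many multiples of the point. A zero estimate says that this is impossible. For (a), the extra vanishing comes from closed points of an arithmetic model of $K$ at which Frobenius is multiplication by an integer. For (b), it comes from Galois homotheties on a fiber where the point specializes to torsion. Part (c) follows because a real family of abelian surfaces has infinitely many fibers that split into real or CM elliptic curves.
\end{remark}

\section{Survey of Earlier Results and Methods}

Dobrowolski \cite{Do} solved the classical Lehmer problem up to logarithms by means of Frobenius congruences. His method was extended to CM elliptic curves by Laurent \cite{La}, to tori by Amoroso and David \cite{AD}, and to CM abelian varieties by David and Hindry \cite{DH} and Carrizosa \cite{Ca}. All of these works use endomorphisms that lift Frobenius. For general abelian varieties over number fields, Masser's method \cite{Ma} gives an exponent that grows linearly with $g$.

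Over function fields, exponent $2$ is known for elliptic curves \cite{Si}, following \cite{HS}, and Looper \cite{Lo} proved a polynomial bound in higher dimension. The companion problem, in which the field is fixed and the variety moves, was recently solved in characteristic zero by Looper and Yap \cite{LY}; see also \cite{GG}.

Supersingular primes can serve as a substitute for CM, as in the work of Habegger \cite{Ha}. By combining this idea with Elkies's theorem \cite{El}, Mello recently proved the following result. We need it only for Theorem \ref{thm:main}(c).

\begin{theorem}[{Mello \cite[Corollary 1.1]{Me}}]\label{thm:mello}
Let $E$ be an elliptic curve over a number field $k$. Assume that $E$ has CM or that $\QQ(j(E))$ has a real embedding. Then there are $C,C'>0$ such that every non-torsion point of degree $D$ over $k$ has canonical height at least $CD^{-1}\exp(-C'\sqrt{\log3D})$.
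\end{theorem}

We also use the next two theorems.

\begin{theorem}[{Serre; see \cite[Th\'eor\`eme 3]{Wi}}]\label{thm:serre}
Let $A$ be an abelian variety over a finitely generated field of characteristic zero. There is an integer $c\ge1$ such that every torsion point $\xi$ is Galois conjugate to $[m^c]\xi$ for all $m$ prime to the order of $\xi$.
\end{theorem}

The finitely generated case follows from the number field case by specialization. The same $c$ works for all quotients of $A$. A point of order $N$ therefore has at least $\prod_{p\mid N}(p-1)/\gcd(c,p-1)$ conjugates. Hence, uniformly on the quotients of $A$,
\begin{equation}\label{eq:primes}
\#\{p: p\mid\text{order of }\xi\}\le C\log\bigl(2[K(\xi):K]\bigr).
\end{equation}

\begin{theorem}[Ma--Schwede \cite{MS}]\label{thm:ms}
If $\gq$ is a prime ideal of height $g$ in an excellent regular ring, then its symbolic powers satisfy $\gq^{(gr)}\subseteq\gq^r$ for all $r\ge1$.
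\end{theorem}

The proof of (a) follows the plan of \cite{AD,DH}, and Section \ref{sec:zero} is a version of their zero estimate and descent. The use of homotheties goes back to Lang and Hindry \cite{Hi}. The sections in Lemma \ref{lem:sections} resemble Looper's bases \cite{Lo}. What we add is the Siegel lemma and the extrapolation over a base of higher dimension, the lifting from torsion fibers, and the use of real split fibers.

\section{An Overview of Heights over Finitely Generated Fields}

From now on, $C$ denotes a positive constant that depends only on the fixed data and may change from line to line. We write $\Avg_\sigma$ for the Haar average over $\operatorname{Gal}(\Kbar/K)$.

Choose a transcendence basis $t=(t_1,\dots,t_d)$ of $K$. For a polynomial $f$, let $\deg_tf=\sum_j\deg_{t_j}f$, and let $\mathsf m(f)$ be its logarithmic Mahler measure. The field $\QQ(t)$ has a product formula with three kinds of places:
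\begin{itemize}
\item $\ord_f$ for irreducible $f\in\ZZ[t]$, with weight $\deg_tf+\mathsf m(f)$;
\item $-\deg_{t_j}$ for $1\le j\le d$, with weight $1$;
\item evaluation at almost every point of the unit torus, with Haar measure.
\end{itemize}
Let $h$ be the resulting Weil height on projective spaces over $\Kbar$, taken with the maximum norm. It obeys the usual inequalities for sums and products, and Tate's limit gives a canonical height on $A$. Up to a factor bounded above and below, this is independent of $t$ and equals Moriwaki's canonical height for any big polarization \cite[\S3]{Mo}. We therefore call it $\hh$ and choose $t$ as convenient.

A finite extension of $K$ does not increase $D$ or $\omega(P)$. A change of $L$ alters $\hh$ and $\omega$ by bounded factors. So we may make both changes freely.

Let $x\in\PP^{\nu-1}(\Kbar)$ have $N$ conjugates $x^{(i)}$ over $\QQ(t)$. Its \emph{Chow form} is the primitive polynomial $\Phi\in\ZZ[t][u]$ that is proportional to $\prod_i\sum_jx_j^{(i)}u_j$. By Gauss's lemma and the multiplicativity of Mahler measure,
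\begin{equation}\label{eq:chow}
Nh(x)\le\deg_t\Phi+\mathsf m(\Phi)\le N\bigl(h(x)+\log\nu\bigr).
\end{equation}
Recall that $\mathsf m\ge0$ on non-zero integer polynomials, and that setting a variable equal to $0$ does not increase $\mathsf m$.

\begin{lemma}\label{lem:liouville}
Let $p$ be a prime, and let $w$ be a valuation of $\Kbar$ that extends the order of vanishing at the maximal ideal $(p,t)$ of $\ZZ[t]$. If $x\in\PP^{\nu-1}(\Kbar)$ and $x_1\ne0$, then
\[
\Avg_\sigma\bigl(w(\sigma x_1)-\min_jw(\sigma x_j)\bigr)\le2[K:\QQ(t)]\bigl(h(x)+\log\nu\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Psi\ne0$ be the coefficient of $u_1^N$ in $\Phi$. The quantity being averaged is non-negative. By Gauss's lemma, its sum over the $N$ conjugates is at most $w(\Psi)$. Write $\Psi=p^j\Psi'$ with $p\nmid\Psi'$. Then $j\log p\le\mathsf m(\Phi)$ and $w(\Psi')\le\deg_t\Phi$. Now apply \eqref{eq:chow}. Restricting the average to $\operatorname{Gal}(\Kbar/K)$ costs at most the factor $[K:\QQ(t)]$.
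\end{proof}

Now let $d=1$, and let $k$ be the constant field of $K$. Extend each place $v$ of $K/k$ to $\Kbar$. The \emph{geometric height} is
\[
h_\geo(x)=\sum_v\deg(v)\Avg_\sigma\max_j\bigl(-v(\sigma x_j)\bigr).
\]
It is a fixed multiple of $\deg_t\Phi/N$. Its Tate limit therefore satisfies $\hh_\geo\le C\hh$. At a place $b$ of good reduction, let $\spe_b:A(\Kbar)\to A_b(\bar k)$ be the specialization homomorphism.

\begin{lemma}\label{lem:spec}
There is a constant $C_b$ such that $\Avg_\sigma\hh(\spe_b\sigma P)\le C_b\hh(P)$ for all $P\in A(\Kbar)$.
\end{lemma}

\begin{proof}
Choose $t$ to be a uniformizer at $b$. The integer polynomial $\Phi(0,u)$ is non-zero, and its linear factors are given by the reductions of the $x^{(i)}$. The heights of these reductions thus have sum at most $\mathsf m(\Phi(0,u))\le\mathsf m(\Phi)$. Hence $\Avg_\sigma h(\spe_b\sigma x)\le[K:\QQ(t)](h(x)+\log\nu)$. Apply this to $[2^j]P$ in an embedding with good reduction at $b$, divide by $4^j$, and let $j\to\infty$.
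\end{proof}

\section{A Siegel Lemma and Sections of Small Height}\label{sec:siegel}

\begin{lemma}\label{lem:siegel}
There is a constant $C$, depending only on $d$, with the following property. Let $z$ be a non-zero matrix over $\Kbar$ with $M$ columns and $\nu$ entries, having $N$ conjugates over $\QQ(t)$ as a projective point. Suppose that the rows of all of its conjugates span a space of dimension at most $r$. If
\[
H\ge h(z)+\log\nu+\log N+1\quad\text{and}\quad M>CrH^{d+1},
\]
then $za=0$ for some non-zero $a\in\{0,\pm1\}^M$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the Chow form of $z$. By \eqref{eq:chow}, we have $\deg_t\Phi\le NH$. The sum of the absolute values of the coefficients of $\Phi$ is at most $2^{\deg_t\Phi}\nu^Ne^{\mathsf m(\Phi)}\le e^{2NH}$.

The $N$ linear factors of $\Phi$ are pairwise non-proportional. So there are integer vectors $u',u''$ with entries in $[0,N^2]$ such that $\phi(X)=\Phi(u'+Xu'')$ has $N$ distinct roots. The resultant $\Delta\in\ZZ[t]$ of $\phi$ and $\phi'$ is non-zero. Its degree and the logarithms of its coefficients are at most $e^{CH}$.

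Put $G=\lceil2H\rceil$. There is a prime $\ell\nmid\Delta$ with
\[
\max\{e^{4H},G^d\deg_t\Delta\}<\ell\le e^{CH}.
\]
The product of the polynomials $\Delta(t+\tau)$ over $\tau\in\{1,\dots,G\}^d$ has degree less than $\ell$. Hence there is a translate $\Gamma\subset\FF_\ell^d$ of this grid on which $\Delta$ has no zero.

Fix $\tau\in\Gamma$, and let $(\cO,\gm)$ be the strict henselization of $\ZZ[t]$ at $\tau$. The roots $X_i$ of $\phi$ lie in $\cO$. The differential of $\Phi$ in $u$ at $u'+X_iu''$ is a linear factor of $\Phi$. It has coefficients in $\cO$, and its value at $u''$ is the unit $\phi'(X_i)$. Thus $\Phi$ is a unit times a product of $N$ linear forms over $\cO$, whose coefficient matrices $z^{(i)}$ are proportional to the conjugates of $z$.

Modulo $\gm$, the rows of the $z^{(i)}$ span a Frobenius-stable space of dimension at most $r$. So the conditions $z^{(i)}a\equiv0\pmod\gm$ for all $i$ define a subgroup of $\ZZ^M$ of index at most $\ell^r$. Since $2^M>\ell^{rG^d}$, some non-zero $a\in\{0,\pm1\}^M$ satisfies these conditions at every $\tau\in\Gamma$.

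Fix a row of $z$. In $\Phi$, substitute $a$ for the variables of that row and $0$ for the others, and call the result $\Psi\in\ZZ[t]$. We must show that $\Psi=0$. Otherwise write $\Psi=\ell^j\Psi'$ with $\ell\nmid\Psi'$. Then $\ell^j\le e^{2NH}$, so $j<N/2$. Since $\Psi\in\gm^N$ at each $\tau$, the reduction of $\Psi'$ has multiplicity greater than $N/2$ at every point of $\Gamma$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, its degree exceeds $GN/2\ge NH$. This is a contradiction.
\end{proof}

We next choose a model. Spread $A$ out to an abelian scheme $\cA$ over a smooth $\ZZ$-algebra $R$ with fraction field $K$. After replacing $L$ by a power and shrinking the base, we may assume the following:
\begin{itemize}
\item $L$ extends to a symmetric rigidified very ample bundle $\cL$;
\item $H^0(\cA,\cL^{4g+1})$ has an $R$-basis $y=(y_\nu)$;
\item the invariant derivations have an $R$-basis $\partial_1,\dots,\partial_g$.
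\end{itemize}
The shrinking can be done around any given point of characteristic zero. Put $\chi=h^0(A,L)$, so that $h^0(A,L^n)=\chi n^g$ for $n\ge1$.

Call $n$ \emph{admissible} if $n=(4g+1)(1+4+\dots+4^j)$ for some $j\ge0$. Consecutive admissible integers have ratio at most $5$. For such $n$, let $\cS_n\subset H^0(\cA,\cL^n)$ be the set of products $\prod_{i=0}^j[2^i]^*y_{\nu_i}$. These sections generate $\cL^n$, and $\#\cS_n\le n^C$.

\begin{lemma}\label{lem:sections}
Let $n$ be admissible and let $Q\in A(\Kbar)$.
\begin{itemize}
\item[\upshape(a)] The set $\cS_n$ spans $H^0(A,L^n)$ over $K$.
\item[\upshape(b)] If $d=1$, then $h_\geo\bigl((s(Q))_{s\in\cS_n}\bigr)\le n\hh_\geo(Q)+C\log n$.
\item[\upshape(c)] Suppose that $n\hh(Q)\le1$, and choose $s_0\in\cS_n$ with $s_0(Q)\ne0$. For $T\ge1$, the point with coordinates $\partial^\alpha(s/s_0)(Q)$, for $s\in\cS_n$ and $|\alpha|\le T$, has height at most $CT\log(nT)$.
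\end{itemize}
\end{lemma}

\begin{proof}
(a) For $i>0$ we have $H^i([2]_*L^{4g+1}\otimes L^{-i})=H^i(L^{4g+1-4i})=0$. By Castelnuovo--Mumford regularity, the multiplication map
\[
H^0(L^{4g+1})\otimes[2]^*H^0(L^n)\longrightarrow H^0(L^{4g+1+4n})
\]
is onto. Now use induction on $j$.

(b) The height in question is the sum of the geometric heights of the points $y([2^i]Q)$. Each of these is at most $(4g+1)4^i\hh_\geo(Q)+C$.

(c) On each chart $y_\mu\ne0$, the functions $\partial_i(y_\nu/y_\mu)$ are fixed polynomials in the affine coordinates. By the Leibniz and chain rules, $\partial^\alpha(s/s_0)(Q)$ is a polynomial in the affine coordinates of the points $y([2^i]Q)$ and in finitely many fixed elements of $K$. Its degree in each group of variables is at most $CT$. Its coefficients are integers whose absolute values have sum at most $(nT)^{CT}$. Finally, $\sum_ih(y([2^i]Q))\le n\hh(Q)+C\log n$, as in (b).
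\end{proof}

\section{A Zero Estimate for Multiples of a Point}\label{sec:zero}

In this section and the next, we assume that all abelian subvarieties of $A_{\Kbar}$ are defined over $K$. The restrictions of the sections of $L^m$ to a variety $V$ span a space of dimension at most $(g+1)m^{\dim V}\deg V$. So for every $Q\in A(\Kbar)$,
\begin{equation}\label{eq:hyp}
\text{some non-zero $F_0\in H^0(A,L^m)$ with $m\le C\omega(Q)$ vanishes at $Q$.}
\end{equation}

\begin{lemma}\label{lem:exceptional}
Let $V\subset A$ be $K$-irreducible.
\begin{itemize}
\item[\upshape(a)] There is a set $\cE(V)$ of at most $C(\log(2\deg V))^2$ primes such that $\deg[l]V\ge\deg V$ for all $l\ge1$ prime to $\cE(V)$.
\item[\upshape(b)] If $[l]V=[l']V$ with $l>l'\ge1$, then $V$ is a union of torsion cosets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a geometric component of $V$, let $G$ be its stabilizer, and let $G^0$ be the identity component of $G$. Since $G=\bigcap_{x\in W}(W-x)$, B\'ezout's theorem bounds $\log[G:G^0]$ by $C\log(2\deg V)$. We also have the formula \cite[Lemme 6]{Hi}
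\begin{equation}\label{eq:deg}
\deg[l]W=\frac{l^{2\dim W}\deg W}{\#(G\cap A[l])}.
\end{equation}

(a) The Galois elements $\sigma$ for which $\sigma W$ is a torsion translate of $W$ form a group. This group is generated by the stabilizer of $W$ and at most $\log_2\deg V$ further elements $\sigma_i$. Write $\sigma_iW=W+\xi_i$ with $\xi_i$ torsion. We choose $\xi_i$ so that its order has the same prime factors as its order in $A/G^0$. Let $\cE(V)$ consist of the primes that divide $[G:G^0]$ or the order of some $\xi_i$.

The image of $[G:G^0]\,\xi_i$ in $A/G^0$ is determined by $W$ and $\sigma_iW$, so it has at most $(\deg V)^2$ conjugates. The bound on $\#\cE(V)$ now follows from \eqref{eq:primes}. By the choice of the $\sigma_i$, every component of $V$ that is a torsion translate of $W$ has the form $W+\xi'$, where the order of $\xi'$ involves only primes in $\cE(V)$.

Let $l$ be prime to $\cE(V)$, and let $W'$ be a component of $V$ with $[l]W'=[l]W$. Then $W'=W+\xi=W+\xi'$ with $\xi\in A[l]$ and $\xi'$ as above. Since $\xi-\xi'\in G$ and the two orders are coprime, we get $\xi\in G$, so $W'=W$. Hence $[l]$ keeps the components of $V$ distinct. By \eqref{eq:deg}, it does not lower their degrees.

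(b) We have $[l^j]V=[l'^j]V$ for all $j$. Comparing the growth of the degrees in \eqref{eq:deg} gives $\dim W=\dim G$. So $W=G^0+x$, and $lx=l'\sigma x$ in $A/G^0$ for some $\sigma$. Iterating, we find that $(l^j-l'^j)x=0$ in $A/G^0$ for some $j\ge1$.
\end{proof}

\begin{proposition}\label{prop:zero}
Given integers $a,c\ge1$, there are constants $\mu$ and $\lambda_0$ with the following property. Let $P$ be non-degenerate of degree $D$, and let $\lambda\ge\max\{\lambda_0,\log D\}$. Let $\cP$ be a set of primes with at least $2\sqrt x$ elements up to $x$, for every $x\ge\lambda^6$. Then the following statement is false.
\begin{itemize}
\item[$(*)$] For every $Q=[l]P$ with $1\le l\le\lambda^\mu$, there is a non-zero $F\in H^0(A,L^n)$, with $n\le\lambda^a\omega(Q)$, that vanishes at $[q^c]Q$ whenever $q\le\lambda^\mu$ is a product of at most $g$ primes in $\cP$.
\end{itemize}
\end{proposition}

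\begin{proof}
For $u\ge1$, define numbers $x_1,\dots,x_g$ and $\ell(u)$ by
\[
x_r=2g\bigl(a+u+1+2c(x_1+\dots+x_{r-1})\bigr),\qquad\ell(u)=c(x_1+\dots+x_g).
\]
For $i=g,g-1,\dots,1$, put
\[
\beta_i=2(\ell_{i+1}+\dots+\ell_g),\qquad u_i=1+g\beta_i,\qquad\ell_i=\ell(u_i).
\]
Let $\mu=\ell_1+\dots+\ell_g$, take $\lambda_0$ large, and assume $(*)$.

\smallskip\noindent\emph{Step 1.} Let $Q$ be as in $(*)$, let $u$ be one of the $u_i$, and let $\cE$ be a set of at most $\lambda^3/2$ primes. We claim that there are an integer $l\le\lambda^{\ell(u)}$ prime to $\cE$ and a $K$-irreducible hypersurface $Z\ni[l]Q$ with $\deg Z\le\lambda^{-u}\omega(Q)$.

Let $\cP_r$ consist of $1$ and the primes in $\cP\smallsetminus\cE$ up to $\lambda^{x_r}$. For $0\le r\le g$, put
\begin{align*}
Z_r&=\{x\in A:F([q^c]x)=0\text{ for all }q\in\cP_1\cdots\cP_r\},\\
X_r&=\{[q^c]Q:q\in\cP_{r+1}\cdots\cP_g\}\subseteq Z_r.
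\end{align*}
Let $d_r$ be the largest dimension of a $K$-component of $Z_r$ that meets $X_r$. Then $g-1\ge d_0\ge\dots\ge d_g\ge0$, so $d_{r-1}=d_r$ for some $r$. Choose a component $V$ of $Z_r$ of this dimension through a point $[l]Q\in X_r$.

For $p\in\cP_r$, the variety $[p^c]V$ lies in $Z_{r-1}$ and meets $X_{r-1}$. It is therefore a component of $Z_{r-1}$. The set $Z_{r-1}$ is cut out by sections of degree at most $N=n\lambda^{2c(x_1+\dots+x_{r-1})}$. By B\'ezout's theorem \cite[Proposition 3.3]{Ph}, the distinct varieties $[p^c]V$ have total degree at most $N^{\operatorname{codim}V}\deg A$.

In particular $\log\deg V\le C\lambda$, so $\#\cE(V)\le\lambda^3/2$. Thus at least $\lambda^{x_r/2}$ primes of $\cP_r$ lie outside $\cE(V)$. Since $P$ is non-degenerate, $V$ is not a union of torsion cosets. By Lemma \ref{lem:exceptional}, these primes give distinct varieties of degree at least $\deg V$. Hence
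\[
\delta(V)\le CN\lambda^{-x_r/2g}\le C\lambda^{-u-1}\omega(Q).
\]
The claim now follows from \eqref{eq:hyp}.

\smallskip\noindent\emph{Step 2.} Let $P_0=P$, and let $V_0$ be its Galois orbit. A \emph{chain} of length $s\le g$ consists of integers $l_i$, points $P_i=[l_i]P_{i-1}$, and $K$-irreducible varieties $V_i\subsetneq A$, for $1\le i\le s$, such that
\begin{gather*}
1\le l_i\le\lambda^{\ell_i},\qquad l_i\text{ is prime to }\cE(V_{i-1}),\qquad[l_i]V_{i-1}\subseteq V_i,\\
\delta(V_i)\le\lambda^{-1-\beta_i\dim V_i}\,\omega(P_{i-1}).
\end{gather*}
Since $P_i\in V_i$, the numbers $\omega(P_i)$ decrease. If $\dim V_i=\dim V_{i-1}$, then $V_i=[l_i]V_{i-1}$, so $\delta(V_i)\ge\delta(V_{i-1})\ge\omega(P_{i-1})$. This is impossible. Hence the dimensions strictly increase, and $s\le g-1$.

Among all chains, including the empty one, choose one for which the $g$-tuple $(\dim V_1,\dots,\dim V_s,g,\dots,g)$ is lexicographically least. Apply Step 1 to $P_s$, $u_{s+1}$ and $\cE(V_s)$, noting that $\deg V_s\le D$. This gives an integer $l_{s+1}$ and a hypersurface $Z$. If $[l_{s+1}]V_s\subseteq Z$, then appending $Z$ gives a smaller chain, which is impossible.

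So there is a least $i$ such that $[l]V_i\not\subseteq Z$, where $l=l_{i+1}\cdots l_{s+1}$. We have $i\ge1$, because $Z$ contains $[l_{s+1}]P_s$. Choose a form of degree at most $\deg Z$ that vanishes on $Z$ but not on $[l]V_i$. Intersect $V_i$ with its pullback by $[l]$. The intersection contains $[l_i]V_{i-1}$; let $V_i'$ be a component that contains this variety. Then
\[
\dim V_i'=\dim V_i-1,\qquad\deg V_i'\le l^2\deg Z\cdot\deg V_i.
\]
Since $\deg Z\le\omega(P_s)\le\omega(P_i)\le\delta(V_i)$, it follows that $\delta(V_i')\le\lambda^{\beta_i}\delta(V_i)$. So $V_1,\dots,V_{i-1},V_i'$ is a smaller chain. This contradiction completes the proof.
\end{proof}

\section{Two Lower Bounds with the Optimal Exponent}

In both proofs we specify $a$, $c$ and $\cP$, and then verify $(*)$ for a point of small height. We take $\lambda=\lambda_1+\lceil\log D\rceil$ for a large integer constant $\lambda_1$, and we put
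\[
\kappa=a+2\mu(g+c+1).
\]
Note that $\omega([l]P)\le l^{2g}\omega(P)$. So in the notation of $(*)$,
\begin{equation}\label{eq:small}
\hh(P)\le\lambda^{-\kappa}\omega(P)^{-1}\quad\Longrightarrow\quad n\,\hh([q^c]Q)\le1.
\end{equation}
The same holds for $\hh_\geo$. We also have $\log n\le C\lambda$.

\subsection{A Lower Bound via Supersingular Primes}

\begin{theorem}\label{thm:cm}
If a specialization of $A$ has CM, then there are $C,\kappa>0$ such that $\hh(P)\ge C\omega(P)^{-1}(\log2D)^{-\kappa}$ for all non-degenerate $P$.
\end{theorem}

\begin{proof}
After a finite extension of $K$, we may assume that the CM fiber $A_b$ lies over a point $b$ of our model. We may also assume that the action of its CM algebra $E$ is defined over the residue field $k$ of $b$. Take $t_1,\dots,t_d$ to be regular parameters at $b$, and shrink $R$ so that it is \'etale over $\ZZ[t]$.

\smallskip\noindent\emph{The primes.} Let $\cP$ be the set of large primes whose Frobenius is complex conjugation in the Galois closure of the factors of $E$. This set has positive density. For $p\in\cP$, choose a maximal ideal $\gm_p$ of $R$ above $p$ on the closure of $b$, with residue field $\FF_{p^f}$.

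The Frobenius $\pi$ of the fiber at $\gm_p$ lies in $E$ and satisfies $\pi\bar\pi=p^f$. Complex conjugation fixes every prime of $E$ above $p$. So $\pi/\bar\pi$ is a unit, and hence a root of unity. Let $c$ be $[k:\QQ]!$ times the number of roots of unity in $E$. Then $\pi^{2c/f}=[p^c]$. Thus $[p^c]$ fixes every scheme-theoretic point of this fiber. On the local ring $\cO$ of $\cA$ at such a point,
\begin{equation}\label{eq:frob}
[p^c]^*G\equiv G^{p^{2c}}\pmod{\gm_p\cO}\qquad\text{for all }G\in\cO.
\end{equation}

\smallskip\noindent\emph{The auxiliary section.} Put $a=2g+1+(2g+2)(d+1)$, and put $T_i=\lambda^{2(g-i)}$ for $0\le i\le g$. Suppose that $\hh(P)\le\lambda^{-\kappa}\omega(P)^{-1}$, and let $Q$ be as in $(*)$. Let $n$ be the largest admissible integer not exceeding $\lambda^a\omega(Q)$.

Choose a basis of $H^0(A,L^n)$ inside $\cS_n$. Form the matrix with entries $\partial^\alpha(s/s_0)(Q)$, where $|\alpha|<T_0$ and $s$ runs over the basis. It has $M=\chi n^g$ columns. By Lemma \ref{lem:sections}(c), we may take $H=\lambda^{2g+2}$ in Lemma \ref{lem:siegel}.

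Let $F_0$ and $m$ be as in \eqref{eq:hyp}. The rows of the matrix, and their conjugates over $K$, annihilate $F_0^{T_0}H^0(A,L^{n-T_0m})$. So we may take
\[
r=[K:\QQ(t)]\,gT_0m\,\chi n^{g-1}.
\]
Our choice of $a$ ensures that $M>CrH^{d+1}$. We obtain a non-zero section $F=\sum a_ss$, with $a_s\in\{0,\pm1\}$, that vanishes to order at least $T_0$ at $Q$.

\smallskip\noindent\emph{Extrapolation.} We show by induction on $i\le g$ that $F$ has order at least $T_i$ at $[q^c]Q$ whenever $q\le\lambda^\mu$ is a product of $i$ primes in $\cP$. Let $Q_1$ and $Q_2=[p^c]Q_1$ be two consecutive points of this kind. Suppose that $F$ has order at least $T_i$ at $Q_1$, but order less than $T_{i+1}$ at $Q_2$.

Choose $s_0\in\cS_n$ not vanishing at $Q_2$. Choose $\alpha$ with $|\alpha|$ minimal such that $x_1=\partial^\alpha(F/s_0)(Q_2)\ne0$. Let $x$ be the projective point whose coordinates are $x_1$ and the numbers $(s/s_0)(Q_2)$ for $s\in\cS_n$. By Lemma \ref{lem:sections}(c) and \eqref{eq:small}, we have $h(x)\le CT_{i+1}\lambda$.

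Extend the order of vanishing at $\gm_p$ to a valuation $w$ of $\Kbar$, and let $\sigma\in\operatorname{Gal}(\Kbar/K)$. The points $\sigma Q_1$ and $\sigma Q_2$ reduce at $w$ to the same scheme-theoretic point of $\cA$. Let $\cO$ be its local ring. Let $\gq\subset\cO$ be the prime ideal of functions that vanish at $\sigma Q_1$; it has height $g$. By \eqref{eq:frob}, we have $w(G(\sigma Q_2))\ge1$ for every $G\in\gq$.

Choose $s_1\in\cS_n$ that generates $\cL^n$ at this point. Then $\partial^\alpha(F/s_1)$ lies in $\gq^{(T_i-T_{i+1})}$. By Theorem \ref{thm:ms},
\[
w\bigl(\partial^\alpha(F/s_1)(\sigma Q_2)\bigr)\ge\Bigl\lfloor\frac{T_i-T_{i+1}}g\Bigr\rfloor\ge\frac{\lambda^2T_{i+1}}{2g}.
\]
Since $|\alpha|$ is minimal, the left side equals $w(\sigma x_1)-\min_jw(\sigma x_j)$. Lemma \ref{lem:liouville} now gives $\lambda^2T_{i+1}\le CT_{i+1}\lambda$, which is false for large $\lambda$.

This completes the induction. Hence $(*)$ holds, contrary to Proposition \ref{prop:zero}. So $\hh(P)>\lambda^{-\kappa}\omega(P)^{-1}$.
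\end{proof}

\subsection{A Lower Bound via Torsion Specializations}

For the rest of the paper $d=1$. We let $U=\operatorname{Spec}(R\otimes\QQ)$, a curve over the constant field $k$. We say that a point of $A(\Kbar)$ is \emph{unramified at $b\in U(k)$} if the inertia group of the chosen place above $b$ fixes it.

\begin{proposition}\label{prop:tors}
For each $b\in U(k)$ there are $C,\kappa>0$ with the following property. Let $P$ be non-degenerate. Suppose that at least half of its conjugates are unramified at $b$ and specialize to torsion points of $A_b$. Then
\[
\hh_\geo(P)\ge C\omega(P)^{-1}(\log2D)^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Call these conjugates \emph{good}. Take $a=4$, and let $c$ be the constant of Theorem \ref{thm:serre} for $A_b/k$. Each specialization has degree at most $D$ over $k$. By \eqref{eq:primes}, the order of a good specialization has at most $C\lambda$ prime factors. So at most $C\lambda$ primes divide these orders for more than $D/4g$ good conjugates. Let $\cP$ consist of all other primes.

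Suppose that $\hh_\geo(P)\le\lambda^{-\kappa}\omega(P)^{-1}$, and let $Q=[l]P$ and $q$ be as in $(*)$. Take $F_0$ and $m$ as in \eqref{eq:hyp}, and scale $F_0$ so that its reduction at $b$ is defined and non-zero. The divisor $Y\subset A_b$ of this reduction is defined over $k$ and contains every $\spe_b\sigma Q$. By Theorem \ref{thm:serre},
\begin{equation}\label{eq:quarter}
\spe_b\bigl([q^c]\sigma Q\bigr)\in Y\quad\text{for at least $D/4$ good conjugates $\sigma P$.}
\end{equation}

Put $T=\lambda^2$, and choose an admissible $n$ with $g\lambda^3m<n\le5g\lambda^3m$. Then $n\le\lambda^4\omega(Q)$. Let $\cI$ be the ideal sheaf of $Y$ in $\cA_U$. It is locally generated by a regular sequence, and $\cI/\cI^2$ is an extension of $\cL^{-m}|_Y$ by $\cO_Y$. Hence $\cL^n/\cI^T\cL^n$ has a filtration with at most $T^2$ quotients, each of the form $\cL^{n-im}|_Y$ with $0\le i<T$. Since $n>Tm$,
\[
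h^0(Y,\cL^{n-im})=\chi\bigl((n-im)^g-(n-im-m)^g\bigr)\le gm\chi n^{g-1}.
\]
So lying in $\cI^T\cL^n$ imposes at most $gT^2m\chi n^{g-1}<\lambda\chi n^g$ linear conditions over $k$.

Fix a non-constant $t\in R$ and a basis of $H^0(A,L^n)$ inside $\cS_n$. By the count just made, there is a non-zero section $F=\sum a_s(t)s$ of $\cI^T\cL^n$, where each $a_s\in k[t]$ has degree less than $\lambda$. This section does not depend on $q$.

Let $Q'=[q^c]Q$, and suppose that $F(Q')\ne0$. By the product formula,
\[
\sum_v\deg(v)\Avg_\sigma\Bigl(v\bigl(F(\sigma Q')\bigr)-\min_{s\in\cS_n}v\bigl(s(\sigma Q')\bigr)\Bigr)=h_\geo\bigl((s(Q'))_{s}\bigr).
\]
The right side is at most $C\lambda$, by Lemma \ref{lem:sections}(b) and \eqref{eq:small}. On the left, the poles of $t$ contribute at least $-C\lambda$, and all other terms are non-negative. The conjugates in \eqref{eq:quarter} are unramified, so the local sections of $\cI$ have valuation at least $1$ at the corresponding points $\sigma Q'$. Thus the place $b$ contributes at least $T/4=\lambda^2/4$. This is impossible for large $\lambda$.

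So $F(Q')=0$. Hence $(*)$ holds, contrary to Proposition \ref{prop:zero}.
\end{proof}

\section{A Bound for the Ramification of a Small Point}

To apply Proposition \ref{prop:tors}, we need a fiber at which $P$ is mostly unramified. Let $\rho_b(P)$ be the proportion of the conjugates of $P$ that are ramified at $b$.

\begin{lemma}\label{lem:ram}
There is a constant $C_0$, unchanged by finite extensions of $k$, such that $\sum_{b\in U(k)}\rho_b(P)\le C_0$ whenever $\hh_\geo(P)\le1/D$.
\end{lemma}

\begin{proof}
Give $L$ its canonical metrics at the places of $K/k$. Over $U$, these are the metrics defined by $\cL$. Fix a non-zero section $s$ of $\cL$. Choose numbers $c_v\ge0$, equal to $0$ on $U$, such that $\log\|s\|_v\le c_v$ everywhere.

Choose $N$ with $D\le N^2\le4D$, and put $\mathcal M=[N]^*\cL\cong\cL^{N^2}$. The theta group of $\mathcal M$ is a central extension, by $\mathbb G_m$, of a finite \'etale group over $U$ of some order $e$. Its elements of order dividing $2e$ form a finite \'etale subgroup that maps onto this quotient. Each of them multiplies the canonical metric by a constant. That constant is $1$, because the element has finite order.

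The theta group acts irreducibly on $H^0(A_{\Kbar},\mathcal M)$ \cite{Mu}. So this space is spanned by the translates of $[N]^*s$ under our finite subgroup. These translates have logarithmic norm at most $c_v$ above $v$, and they are defined over an extension of $K$ that is unramified over $U$.

The conjugates $P_1,\dots,P_D$ of $P$ impose independent conditions on $\mathcal M$, since $N^2\ge D$. So there are translates $s_1,\dots,s_D$ with $\Delta=\det(s_j(P_i))\ne0$. By the product formula, the weighted sum of $-\log\|\Delta\|$ over all places is $DN^2\hh_\geo(P)\le4D$. Above any $v$, we have $-\log\|\Delta\|\ge-Dc_v$.

Above $b\in U(k)$, group the rows into inertia orbits. For an orbit of size $r$, the rows are the conjugates of one vector over $\bar k[[\varpi^{1/r}]]$, where $\varpi$ is a uniformizer at $b$. Their $r\times r$ minors are divisible by the square root of the discriminant of this ring, which has valuation $(r-1)/2$. This is at least $r/4$ when $r\ge2$. Laplace expansion gives $-\log\|\Delta\|\ge D\rho_b(P)/4$. Hence we may take $C_0=16+4\sum_v\deg(v)c_v$.
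\end{proof}

\section{A Lehmer-Type Bound for Abelian Surfaces}

\begin{theorem}\label{thm:transfer}
Let $\theta>1$. Suppose that infinitely many closed fibers of $\cA_U$ satisfy a Lehmer bound with exponent $\theta$ for their non-torsion points. Then there is $C>0$ such that $\hh(P)\ge CD^{-\theta}$ for all non-torsion $P\in A(\Kbar)$.
\end{theorem}

\begin{corollary}\label{cor:surf}
If $K$ is formally real and $A$ is a non-isotrivial abelian surface, then $\hh(P)\ge C_\epsilon D^{-1-\epsilon}$ for all $\epsilon>0$ and all non-torsion $P\in A(\Kbar)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
After a finite extension of $K$, the variety $A$ is isogenous to a product of geometrically simple factors. The hypothesis passes to each factor, and $P$ has non-torsion image in one of them. So we may assume that $A$ is geometrically simple. Then $P$ is non-degenerate.

Choose more than $4C_0$ of the given fibers, and enlarge $k$ so that they all lie over $U(k)$. Suppose that $\hh(P)\le\eta D^{-\theta}$, where $\eta>0$ is a small constant. Then $\hh_\geo(P)\le1/D$. By Lemma \ref{lem:ram}, one of the chosen fibers has $\rho_b(P)\le1/4$.

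The specializations of the conjugates of $P$ at $b$ have degree at most $D$ over $k$. By Lemma \ref{lem:spec}, their average height is at most $C\eta D^{-\theta}$. For small $\eta$, the Lehmer bound on $A_b$ forces at least three quarters of them to be torsion. So Proposition \ref{prop:tors} applies, and it gives
\[
\hh(P)\gg\hh_\geo(P)\gg D^{-1/g}(\log2D)^{-\kappa}\gg D^{-\theta}.
\]
The implied constants involve only the finitely many chosen fibers.
\end{proof}

Corollary \ref{cor:surf} follows from Theorems \ref{thm:transfer} and \ref{thm:mello} together with the next lemma.

\begin{lemma}
Under the hypotheses of Corollary \ref{cor:surf}, there are infinitely many $b\in U(\bar\QQ)$ such that $A_b$ is isogenous to a product of two elliptic curves, each of which has CM or a real $j$-invariant.
\end{lemma}

\begin{proof}
By the Artin--Lang theorem, there is a real embedding of $k$ for which $U(\RR)$ contains an arc $I$. Trivialize $\Lambda=H_1(A_b(\mathbb C),\QQ)$ along $I$, and let $J_b$ be the complex structure on $\Lambda_\RR$. Complex conjugation acts on $\Lambda$ by a constant involution that anticommutes with $J_b$. So $J_b$ interchanges its two eigenspaces $\Lambda^+_\RR$ and $\Lambda^-_\RR$, each of dimension $2$. For non-zero $v\in\Lambda^+$, consider the real analytic map
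\[
\psi_v:I\longrightarrow\PP(\Lambda^-_\RR),\qquad b\longmapsto[J_bv].
\]

\smallskip\noindent\emph{Case 1: some $\psi_v$ is non-constant.} Then $\psi_v(b)$ is a rational point $[w]$ for infinitely many $b$. For such $b$, the rational plane spanned by $v$ and $w$ is stable under $J_b$ and under conjugation. It defines a real elliptic curve $E\subset A_b$.

This plane is not $J_{b'}$-stable for nearby $b'\ne b$ in $I$. If $b$ were transcendental, then $A_b$ would be a geometric generic fiber, and $E$ would extend to a neighborhood of $b$. So $b$ is algebraic. Finally, $A_b$ is isogenous to $E\times(A_b/E)$, and both factors are real.

\smallskip\noindent\emph{Case 2: every $\psi_v$ is constant.} Then the maps $J_b|_{\Lambda^+_\RR}$, for $b\in I$, are proportional. Let $\cC\cong M_2(\RR)$ be the algebra of endomorphisms that preserve $\Lambda^\pm_\RR$ and commute with one of these $J_b$. It commutes with all of them. Preserving the Hodge filtration is a holomorphic condition, so $\cC$ commutes with $J_b$ for every $b$ in the universal cover of $U(\mathbb C)$.

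Thus $J_b$ lies in the commutant $\cC'\cong M_2(\RR)$ of $\cC$. The complex structures in $\cC'$ form two half-planes. Since $A$ is not isotrivial, the period map $b\mapsto J_b$ to these half-planes is non-constant, and hence open. In particular, the $J_b$ generate $\cC'$, so monodromy preserves $\cC'$ and $\cC$.

The action of monodromy on $\cC$ respects the positive Rosati involution. It therefore factors through a compact subgroup of $\mathrm{PGL}_2(\RR)$, whose identity component is abelian. The connected algebraic monodromy group $G$ is semisimple \cite[4.2.9]{De}, and it is non-trivial because $A$ is not isotrivial. So $G$ centralizes $\cC$, and $G_\RR$ is the subgroup $\mathrm{SL}_2$ of $\cC'$. As $G$ is defined over $\QQ$, so is $\cC'$.

By openness, infinitely many $J_b$ are proportional to a rational element $X$ of $\cC'$. Then $\QQ[X]$ is an imaginary quadratic field, and every $\QQ[X]$-line in $\Lambda$ is a Hodge substructure. So $A_b$ is isogenous to the square of a CM elliptic curve. Such a point $b$ is algebraic, since the family is not isotrivial.
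\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} F. Amoroso and S. David, Le probl\`eme de Lehmer en dimension sup\'erieure, \emph{J. Reine Angew. Math.} 513 (1999).
\bibitem{Ca} M. Carrizosa, Petits points et multiplication complexe, \emph{Int. Math. Res. Not.} (2009).
\bibitem{DH} S. David and M. Hindry, Minoration de la hauteur de N\'eron--Tate sur les vari\'et\'es ab\'eliennes de type C.M., \emph{J. Reine Angew. Math.} 529 (2000).
\bibitem{De} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971).
\bibitem{Do} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, \emph{Acta Arith.} 34 (1979).
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, \emph{SIAM J. Comput.} 42 (2013).
\bibitem{El} N. Elkies, Supersingular primes for elliptic curves over real number fields, \emph{Compositio Math.} 72 (1989).
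\bibitem{GG} Z. Gao and K. Gu, Uniformity in rational torsion and small points on abelian varieties, arXiv:2608.22285.
\bibitem{Ha} P. Habegger, Small height and infinite nonabelian extensions, \emph{Duke Math. J.} 162 (2013).
\bibitem{Hi} M. Hindry, Autour d'une conjecture de Serge Lang, \emph{Invent. Math.} 94 (1988).
\bibitem{HS} M. Hindry and J. H. Silverman, On Lehmer's conjecture for elliptic curves, \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989}, Birkh\"auser, 1990.
\bibitem{La} M. Laurent, Minoration de la hauteur de N\'eron--Tate, \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1981--1982}, Birkh\"auser, 1983.
\bibitem{Lo} N. R. Looper, Arakelov--Green's functions for dynamical systems on projective varieties, arXiv:2404.06981.
\bibitem{LS} N. R. Looper and J. H. Silverman, A Lehmer-type height lower bound for abelian surfaces over function fields, arXiv:2108.09577.
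\bibitem{LY} N. R. Looper and J. W. Yap, Uniform boundedness of small points on abelian varieties over function fields, arXiv:2603.23396.
\bibitem{MS} L. Ma and K. Schwede, Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers, \emph{Invent. Math.} 214 (2018).
\bibitem{Ma} D. W. Masser, Small values of the quadratic part of the N\'eron--Tate height on an abelian variety, \emph{Compositio Math.} 53 (1984).
\bibitem{Me} J. Mello, An elliptic Lehmer bound of exponent one at a supersingular prime, preprint, arXiv:2611.32749.
\bibitem{Mo} A. Moriwaki, Arithmetic height functions over finitely generated fields, \emph{Invent. Math.} 140 (2000).
\bibitem{Mu} D. Mumford, On the equations defining abelian varieties I, \emph{Invent. Math.} 1 (1966).
\bibitem{Ph} P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, \emph{Bull. Soc. Math. France} 114 (1986).
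\bibitem{Si} J. H. Silverman, A Lehmer-type lower bound for the canonical height on elliptic curves over function fields, arXiv:2402.14771.
\bibitem{Wi} J.-P. Wintenberger, D\'emonstration d'une conjecture de Lang dans des cas particuliers, \emph{J. Reine Angew. Math.} 553 (2002).
\end{thebibliography}

\end{document}
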